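\documentclass[reqno,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{example}[thrm]{Example}
\newtheorem{rem}[thrm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\hpu}[1]{\mathbf{hp}#1^{\mathrm{u}}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\oto}{\rightsquigarrow}
\newcommand{\ish}{\text{\textup{\textexclamdown}}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Fun}{Fun}
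\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\RHom}{RHom}

\begin{document}

\title{Necessary and sufficient conditions for twisted umkehr maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55N20 (Primary) 55R70, 55M05, 55R35 (Secondary)}

\begin{abstract}
We characterize the continuous maps which admit twisted umkehr maps in the sense
of Lahtinen, for coefficients in any presentable symmetric monoidal
$\infty$--category. The condition is weaker than Costenoble--Waner dualizability
of the fibres. For spectra and $\ell$--complete spectra it amounts to the
finiteness of explicit chain complexes, and in the latter case it holds for every
monomorphism of $\ell$--compact groups, semisimple or not. We also answer a
question of Lahtinen by exhibiting supercartesian morphisms which are not
hypercartesian.
\end{abstract}

\maketitle
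\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

An umkehr map for $p\colon E\to B$ carries the homology of $B$ to that of $E$.
The transfer of a finite covering, integration along the fibre and the
Pontryagin--Thom collapse are the classical instances, and each depends on a
finiteness property of the fibres of $p$. Lahtinen \cite{Lah} has given a theory
in which such maps, with arbitrary twisted coefficients, are characterized by a
universal property, and has shown that they exist when the fibres are
Costenoble--Waner dualizable. He was motivated by the string topology of
$\ell$--compact groups \cite{GL}, where this hypothesis leads to a semisimplicity
assumption.

In this paper, we determine exactly when these umkehr maps exist. The answer
depends on the way the fibres sit inside the total space, and not on the fibres
alone.

Let us recall the setting. Fix a presentable symmetric monoidal
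$\infty$--category $\C$ with unit $S$. For a space $B$, let $\C_{/B}$ be the
$\infty$--category of local systems on $B$ with values in $\C$, with unit $S_B$,
and put $H_\bullet(B;X)=\colim_B X$. A map $p\colon E\to B$ induces adjoint
functors $p_!\dashv p^*\dashv p_*$. A morphism $\theta\colon Y\oto X$ covering
$p$ in Lahtinen's category $\hpu{\C}$ is a homotopy class of maps
$\beta\colon X\to p_!Y$, where $X\in\C_{/B}$ and $Y\in\C_{/E}$. It induces the
umkehr map
\[
  H_\bullet(B;X)\longrightarrow H_\bullet(B;p_!Y)\simeq H_\bullet(E;Y).
\]
The morphism $\theta$ is \emph{cartesian} precisely when
\[
  [Y,Z]\longrightarrow [X,p_!Z],\qquad \sigma\longmapsto p_!\sigma\circ\beta,
\]
is bijective for all $Z\in\C_{/E}$ \cite[Prop.~4.13]{Lah}. It is
\emph{supercartesian} if for every $W\in\C_{/B}$ the twisted morphism
$p^*W\otimes Y\oto W\otimes X$ given by the projection formula is cartesian, and
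\emph{hypercartesian} if all its base changes are supercartesian. The source
$\omega_p$ of a supercartesian morphism $\omega_p\oto S_B$ is called a
\emph{dualizing object} for $p$. It provides universal umkehr maps
\[
  H_\bullet(B;X)\longrightarrow H_\bullet(E;p^*X\otimes\omega_p)
\]
for all $X$ at once.

The main existence theorem of Lahtinen \cite[Thm.~1.1(i),(ii)]{Lah} states that
$p$ has a dualizing object if it is \emph{small-fibred}, meaning that its fibres
are Costenoble--Waner dualizable. He also shows that being small-fibred is
equivalent to the existence of a hypercartesian morphism with target $S_B$
\cite[Thm.~4.50]{Lah}. Let us call $p$ \emph{relatively small-fibred} if, for the
inclusion $i\colon F\to E$ of each fibre, the object $i_!S_F$ is
Costenoble--Waner dualizable over $E$ (Definition~\ref{def:cw}). Small-fibred
maps have this property. Our first theorem, proven in
Section~\ref{subsec:mainproof}, shows that it is the optimal hypothesis.

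\begin{thrm}\label{thm:main}
Let $\C$ be a presentable symmetric monoidal $\infty$--category. For a
continuous map $p\colon E\to B$, the following are equivalent:
\begin{enumerate}[(i)]
\item $p$ is relatively small-fibred.
\item There is a supercartesian morphism $\theta_p\colon\omega_p\oto S_B$
  covering $p$.
\item $p_!\colon\C_{/E}\to\C_{/B}$ preserves limits.
\item $p_*\colon\C_{/E}\to\C_{/B}$ preserves colimits.
\end{enumerate}
When $\C$ is stable, they are also equivalent to
\begin{enumerate}[(i)]
\setcounter{enumi}{4}
\item Every object of $\C_{/B}$ is the target of a cartesian morphism covering
  $p$.
\end{enumerate}
If (i)--(iv) hold, then every cartesian morphism covering $p$ is supercartesian,
and there is a natural equivalence $p_*Z\simeq p_!(\omega_p\otimes Z)$.
\end{thrm}

Conditions (iii) and (iv) do not mention the tensor product, so the existence of
a dualizing object depends only on the underlying $\infty$--category of $\C$.
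Stability cannot be omitted in (v); see Example~\ref{ex:unstable}. The last
equivalence shows that $\hom_E(\omega_p,p^*-)$ is right adjoint to $p_*$. In
\cite[\S4.3.5]{Lah} this is proven for hypercartesian $\theta_p$ and left open
for supercartesian $\theta_p$.

Next we make the criterion explicit. Let $\Sp$ denote spectra, $\Mod^R$ modules
over a commutative ring spectrum $R$, and $\Sp^\ell$ the $\ell$--complete
spectra, by which we mean, following \cite{Lah}, the $H\F_\ell$--local ones. We
say that $\C$ has \emph{coefficient ring} $k$ if either $\C=\Mod^R$ with $R$
connective and $k=\pi_0R\neq0$, or $\C=\Sp^\ell$ and $k=\F_\ell$. Thus $\Sp$ has
coefficient ring $\Z$. For $e\in E$, let $F_e$ be the component containing $e$ of
the fibre over $p(e)$. The homotopy sequence of $p$ gives a central extension
\begin{equation}\label{eq:ext}
  1\longrightarrow K_e\longrightarrow\pi_1F_e\longrightarrow Q_e\longrightarrow1,
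\end{equation}
where $K_e$ is the image of $\pi_2B$ and $Q_e$ is the kernel of
$\pi_1E\to\pi_1B$. We will prove the following in Section~\ref{sec:homological}.

\begin{thrm}\label{thm:homological}
Suppose $\C$ has coefficient ring $k$. Then $p$ has a dualizing object if and
only if every fibre has finitely many components and, for every $e\in E$, the
chain complex $C_*(F_e;kQ_e)$ is perfect over the group ring $kQ_e$.
\end{thrm}

Applied to the maps $F\to\pt$, the theorem shows that $p$ is small-fibred if and
only if the same condition holds with $\pi_1F_e$ in place of $Q_e$. The difference
between the two conditions therefore comes from the groups $K_e$. The next
result, proven in Section~\ref{subsec:comparison}, makes this precise.

\begin{thrm}\label{thm:comparison}
Suppose $\C$ has coefficient ring $k$ and $p$ has a dualizing object.
\begin{enumerate}[(i)]
\item If all $K_e$ are finitely generated, then $p$ is small-fibred.
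\item If all $Q_e$ are finitely presented, then $p$ is small-fibred if and only
  if all $\pi_1F_e$ are finitely generated.
\item If all $Q_e$ are finitely presented and $k=\Z$, then $p$ is small-fibred.
\end{enumerate}
\end{thrm}

For spectra, the converse of Lahtinen's theorem thus holds whenever $\pi_2B$ is
finitely generated, and whenever the kernel of $\pi_1E\to\pi_1B$ is finitely
presented, at all base points. We have not been able to decide whether it holds
for all maps. Proposition~\ref{prop:centre} shows that it would imply that every
group of type FP has finitely generated centre, which to our knowledge is an open
problem.

For $\ell$--complete spectra, the converse fails in the very examples that
motivated the theory. The following theorem is proven in
Section~\ref{subsec:lcompact}.

\begin{thrm}\label{thm:lcompact}
Let $p\colon BH\to BG$ be a map of $\ell$--compact groups with fibre $G/H$, and
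let $\C=\Sp^\ell$.
\begin{enumerate}[(i)]
\item The map $p$ has a dualizing object if and only if it is a monomorphism,
  that is, $H_*(G/H;\F_\ell)$ is finite. In that case $\omega_p$ is invertible,
  and its fibres are $\ell$--complete spheres of dimension $\dim H-\dim G$.
\item A monomorphism $p$ is small-fibred if and only if $\pi_1(G/H)$ is finite.
\end{enumerate}
\end{thrm}

The groups need not be connected. For trivial $H$, part (ii) says that $G$ is
Costenoble--Waner dualizable exactly when $\pi_1G$ is finite. This contains
\cite[Thm.~1.2]{Lah}, which treats semisimple $G$, and \cite[Rk.~5.4]{Lah}, which
treats the circle. By part (i), the maps $\pt\to BG$ and $BG\to BG\times BG$
nevertheless have universal twisted umkehr maps for \emph{all} $G$.

Finally, \cite[Rk.~4.53]{Lah} asks whether a supercartesian morphism can fail to
be hypercartesian. We answer this in Section~\ref{subsec:nothyper}.

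\begin{thrm}\label{thm:nothyper}
Both $\hpu{(\Sp^\ell)}$ and $\hpu{\Sp}$ contain supercartesian morphisms which
are not hypercartesian. In the first case the target can be taken to be $S_B$.
\end{thrm}

Several parts of this picture have precedents. Costenoble--Waner duality was
developed in the form used here by May and Sigurdsson \cite{MS}, and was
identified with twisted ambidexterity by Cnossen \cite{Cno}. Carmeli, Cnossen,
Ramzi and Yanovski call $p$ \emph{adjointable} if $p_*$ preserves colimits and
satisfies the projection formula, and show that maps with adjointable fibres are
adjointable \cite[Def.~4.17, Lemma~4.18]{CCRY}. Our results characterize these
maps, and show that the projection formula is automatic in every $\C$
(Remark~\ref{rk:adjointable}). The equivalence of (iii) and (iv) in
Theorem~\ref{thm:main} is not new: Groth and Shulman \cite{GS} prove its analogue
for arbitrary derivators, using a duality among cocontinuous endofunctors. What
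we add is that the duality can be realized by an object of $\C_{/E}$. For this we
use the criterion for dualizability behind \cite[Prop.~16.4.12]{MS}, applied to a
relative form of Klein's dualizing spectrum \cite{Kle}. Equivalences resembling
those of Theorem~\ref{thm:main} were found for rigidly-compactly generated tensor
triangulated categories by Balmer, Dell'Ambrogio and Sanders \cite{BDS}.
Theorem~\ref{thm:homological} is in the tradition of Wall's finiteness conditions
\cite{Wal}. Dualizing spheres and transfer maps for $\ell$--compact groups are
due to Bauer \cite{Bau}, and were generalized by Rognes \cite{Rog}; the point of
Theorem~\ref{thm:lcompact} is the universal property for arbitrary twists and the
exact range in which it is stable under base change.

Here is the plan of the paper. Section~\ref{sec:linear} characterizes the
Costenoble--Waner dualizability of $i_!S_F$ by a single interchange of a limit
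with a colimit, and Section~\ref{sec:existence} deduces Theorem~\ref{thm:main}.
Section~\ref{sec:homological} translates the criterion into homological algebra.
Section~\ref{sec:comparison} compares it with small-fibredness, and
Section~\ref{sec:applications} contains the applications.

\subsection*{Notations and conventions}
Spaces are regarded as $\infty$--groupoids, and fibres and pullbacks are homotopy
fibres and homotopy pullbacks. A point $a\in A$ is also viewed as a map
$\pt\to A$, and $r$ or $r^A$ denotes the map $A\to\pt$. We write $[-,-]$ for
homotopy classes of maps and $\hom_A$ for the internal hom of $\C_{/A}$. We use
freely that pullback functors are closed symmetric monoidal, that $f_!$ satisfies
the projection formula, and that $f_!$ and $f_*$ commute with base change
\cite[\S2.1]{Lah}. A module is \emph{perfect} if it is compact in the derived
category. Tensor products of chain complexes are derived.

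\section{Linear functors and Costenoble--Waner duality}\label{sec:linear}

This section treats one fibre at a time. Its main result,
Proposition~\ref{prop:key}, holds for an arbitrary map $i\colon F\to E$.

\subsection{Linear functors}

By a \emph{linear category} we mean a $\C$--module in presentable
$\infty$--categories, and by a \emph{linear functor} a colimit-preserving map of
$\C$--modules. Linear categories, linear functors and homotopy classes of linear
transformations form a $2$--category. A \emph{linear adjunction} is an adjunction
in this $2$--category; an example is $f_!\dashv f^*$. Since $\C_{/A}$ is the free
linear category on $A$, we have for every linear category $\D$ an equivalence
\begin{equation}\label{eq:free}
  \Fun_\C(\C_{/A},\D)\simeq\Fun(A,\D),\qquad
  \Lambda\longmapsto\bigl(a\mapsto\Lambda(a_!S)\bigr).
\end{equation}
It commutes with postcomposition by linear functors, and it turns precomposition
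with $f_!$ into restriction along $f$. See \cite[\S4]{CCRY}. For $\D=\C$, the
object $M\in\C_{/A}$ corresponds to the functor
\[
  \Phi_M=r_!(M\otimes-)\colon\C_{/A}\longrightarrow\C .
\]
Recall also that a linear adjunction $L\dashv R$ induces an adjunction
$(-\circ R)\dashv(-\circ L)$ between categories of linear functors.

\begin{defn}\label{def:cw}
An object $M\in\C_{/E}$ is \emph{Costenoble--Waner dualizable} if $\Phi_M$ is the
right adjoint in a linear adjunction.
\end{defn}

This is the duality of \cite{MS}, with $1$--cells replaced by the functors they
define; compare \cite{Cno}. The only case in which we need agreement with the
definition in \cite{Lah} is $M=S_E$, and that case is verified in
Corollary~\ref{cor:agree}.

\subsection{Dualizability of \texorpdfstring{$i_!S_F$}{i!SF}}

Given $i\colon F\to E$, consider the functors
\[
  \Phi=r^F_!\,i^*,\qquad \Psi=r^F_*\,i^*
\]
from $\C_{/E}$ to $\C$. The projection formula gives $\Phi\simeq\Phi_{i_!S_F}$.
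Let $U\colon E\times E\to\C$ be the diagram $U(e,e')=(e'_!S)_e$, whose value is
the tensor of $S$ with the space of paths from $e'$ to $e$.

\begin{prop}\label{prop:key}
The following are equivalent:
\begin{enumerate}[(a)]
\item $i_!S_F$ is Costenoble--Waner dualizable.
\item $\Phi$ preserves limits.
\item $\Psi$ preserves colimits.
\item The interchange map
  \[
    \colim_{x\in F}\,\lim_{y\in F}U(ix,iy)\longrightarrow
    \lim_{y\in F}\,\colim_{x\in F}U(ix,iy)
  \]
  is an equivalence.
\end{enumerate}
If they hold, then for all $V\in\C$ and $Z\in\C_{/E}$ the canonical map
\begin{equation}\label{eq:cotensor}
  r^F_!\hom_F(r^*V,i^*Z)\longrightarrow\hom(V,r^F_!i^*Z)
\end{equation}
is an equivalence.
\end{prop}

\begin{proof}
Clearly (a) implies (b). Condition (d) says that $\Phi$ preserves the limit of
$y\mapsto(iy)_!S$, and equally that $\Psi$ preserves the colimit of
$x\mapsto U(ix,-)$. So each of (b) and (c) implies (d).

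For the remaining implications, let $L\colon\C\to\D$ and
$\Lambda\colon\C_{/E}\to\D$ be linear functors. By the linear adjunction
$i_!\dashv i^*$, linear transformations $L\Phi\to\Lambda$ correspond to linear
transformations $Lr^F_!\to\Lambda i_!$. By \eqref{eq:free}, these are cones with
vertex $LS$ over the diagram $y\mapsto\Lambda((iy)_!S)$. Thus
\begin{equation}\label{eq:cones}
  \Map(L\Phi,\Lambda)\simeq\Map\Bigl(LS,\ \lim_{y\in F}\Lambda\bigl((iy)_!S\bigr)\Bigr),
\end{equation}
and postcomposing a transformation with a linear functor corresponds to applying
that functor to the cone.

(a) $\Rightarrow$ (c): Take $\D=\C$. Then \eqref{eq:cones} says that
$\Phi_Z\mapsto\Psi Z$ is right adjoint to precomposition with $\Phi$. If
$L_0\dashv\Phi$ is a linear adjunction, precomposition with $L_0$ is another such
right adjoint. Hence $\Psi Z\simeq r_!(Z\otimes L_0S)$, which preserves colimits
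in $Z$.

(d) $\Rightarrow$ (a): Put $T=\lim_{y\in F}(iy)_!S\in\C_{/E}$ and
$L_0=T\otimes r^*(-)$. Let $\varepsilon\colon L_0\Phi\to\id$ correspond under
\eqref{eq:cones} to the limit cone. By (d), the cone corresponding to
$\Phi\varepsilon$ is also a limit cone. For linear functors
$L\colon\C\to\C_{/E}$ and $L'\colon\C\to\C$, we therefore have bijections between
sets of homotopy classes of linear transformations
\begin{align}
  [L,L_0]&\longrightarrow[L\Phi,\id],
    &\sigma&\longmapsto\varepsilon\circ\sigma\Phi,\label{eq:bij1}\\
  [L',\Phi L_0]&\longrightarrow[L'\Phi,\Phi],
    &\sigma&\longmapsto\Phi\varepsilon\circ\sigma\Phi.\label{eq:bij2}
\end{align}
By \eqref{eq:bij2} there is $\eta\colon\id\to\Phi L_0$ with
$\Phi\varepsilon\circ\eta\Phi=\id_\Phi$. This is one triangle identity. The
transformation $\sigma=\varepsilon L_0\circ L_0\eta$ satisfies
\[
  \varepsilon\circ\sigma\Phi
  =\varepsilon\circ\varepsilon L_0\Phi\circ L_0\eta\Phi
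  =\varepsilon\circ L_0\Phi\varepsilon\circ L_0\eta\Phi
  =\varepsilon,
\]
so $\sigma=\id$ by \eqref{eq:bij1}. This is the other triangle identity.

Finally, assume (a). The map \eqref{eq:cotensor} is the transformation
$\Phi\hom_E(r^*V,-)\to\hom(V,\Phi-)$ induced by the linearity of $\Phi$. On
passing to left adjoints, it becomes the mate $L_0(V\otimes X)\to V\otimes L_0X$
of the linearity constraint of $\Phi$. As $\eta$ and $\varepsilon$ are linear,
this mate is inverse to the linearity constraint of $L_0$. So \eqref{eq:cotensor}
is an equivalence.
\end{proof}

\begin{lemma}\label{lm:transport}
Let $\C\to\C'$ be a symmetric monoidal left adjoint. If $i_!S_F$ is
Costenoble--Waner dualizable with respect to $\C$, it is so with respect to
$\C'$.
\end{lemma}

\begin{proof}
The $2$--functor $\C'\otimes_\C-$ preserves adjunctions and takes the functor
$\Phi$ for $\C$ to the functor $\Phi$ for $\C'$.
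\end{proof}

\section{The existence of supercartesian morphisms}\label{sec:existence}

We now assemble the fibres to prove Theorem~\ref{thm:main}, and then examine what
remains of the universal property after base change.

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:mainproof}

Limits and colimits of local systems are computed pointwise. If $i\colon F\to E$
is the fibre over $b\in B$, then $b^*p_!\simeq\Phi$ and $b^*p_*\simeq\Psi$. Hence
(i), (iii) and (iv) are equivalent by Proposition~\ref{prop:key}.

Given $\omega\in\C_{/E}$ and $\beta\colon S_B\to p_!\omega$, we have a linear
transformation
\begin{equation}\label{eq:unit}
  X\xrightarrow{\ \id\otimes\beta\ }X\otimes p_!\omega\simeq p_!(p^*X\otimes\omega).
\end{equation}
The morphism $\omega\oto S_B$ defined by $\beta$ is supercartesian exactly when
the induced map
\begin{equation}\label{eq:adj}
  \Map(p^*X\otimes\omega,Z)\longrightarrow\Map(X,p_!Z)
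\end{equation}
is bijective on $\pi_0$ for all $X$ and $Z$.

(ii) $\Rightarrow$ (iii): Both sides of \eqref{eq:adj} take colimits in $X$ to
limits. Replacing $X$ by its tensor with a space $A$, we see that \eqref{eq:adj}
induces a bijection on $[A,-]$ for every $A$, so it is an equivalence. Thus $p_!$
is a right adjoint.

(iii) $\Rightarrow$ (ii): The functor $p_!$ preserves limits and colimits, so by
the adjoint functor theorem \cite[Cor.~5.5.2.9]{HTT} it has a left adjoint
$p^\ish$. Let $\omega=p^\ish S_B$, and let $\beta\colon S_B\to p_!\omega$ be the
unit. The projection formula and evaluation give a map
\[
  \kappa\colon p_!\hom_E(p^*X,Z)\longrightarrow\hom_B(X,p_!Z).
\]
Its fibre over $b$ is the map \eqref{eq:cotensor} with $V=X_b$. So $\kappa$ is an
equivalence, and we obtain bijections
\begin{align*}
  [p^*X\otimes\omega,Z]
  &\cong[\omega,\hom_E(p^*X,Z)]
  \cong[S_B,p_!\hom_E(p^*X,Z)]\\
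  &\cong[S_B,\hom_B(X,p_!Z)]
  \cong[X,p_!Z].
\end{align*}
By the definition of $\kappa$, their composite sends $\sigma$ to the composite of
\eqref{eq:unit} and $p_!\sigma$. This proves (ii).

Condition (ii) implies (v) by definition. If (v) holds, then $p_!$ has a left
adjoint on homotopy categories, so it preserves products. When $\C$ is stable,
$p_!$ is also exact, and hence preserves all limits.

Now assume (ii). A cartesian morphism with target $X$ is isomorphic to
$p^*X\otimes\omega_p\oto X$. Its twist by $W$ is isomorphic to
$p^*(W\otimes X)\otimes\omega_p\oto W\otimes X$, which is cartesian. So the
morphism is supercartesian.

For the last assertion, we first check that $p^\ish=p^*(-)\otimes\omega_p$ and
$p_!$ form a linear adjunction with unit \eqref{eq:unit}. For any space $A$,
applying $\Fun(A,-)$ to the adjunction $p^\ish\dashv p_!$ and using
\eqref{eq:free}, we see that the unit induces bijections
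\[
  [p^\ish L,\Lambda]\cong[L,p_!\Lambda]
\]
for linear functors $L\colon\C_{/A}\to\C_{/B}$ and
$\Lambda\colon\C_{/A}\to\C_{/E}$. The case $L=p_!$, $\Lambda=\id$ yields a linear
counit satisfying one triangle identity, and the case $L=\id$, $\Lambda=p^\ish$
yields the other identity. Consequently $-\circ p^\ish$ is right adjoint to
$-\circ p_!$ on linear functors to $\C$. The projection formula gives
\[
  \Phi_X\circ p_!\simeq\Phi_{p^*X}
  \qquad\text{and}\qquad
  \Phi_Z\circ p^\ish\simeq\Phi_{p_!(\omega_p\otimes Z)},
\]
so $p_!(\omega_p\otimes-)$ is right adjoint to $p^*$.\qed

\begin{rem}\label{rk:adjointable}
The last adjunction is linear, since it is obtained from a linear adjunction by
applying $\Fun_\C(-,\C)$. Thus (i)--(iv) are also equivalent to the
adjointability of $p$ in the sense of \cite[Def.~4.17]{CCRY}.
\end{rem}

\begin{cor}\label{cor:agree}
A space $F$ is Costenoble--Waner dualizable in the sense of \cite{Lah} if and
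only if $S_F$ is so in the sense of Definition~\ref{def:cw}, if and only if
$r^F_!$ preserves limits. In particular, small-fibred maps are relatively
small-fibred.
\end{cor}

\begin{proof}
By \cite[Thm.~4.50]{Lah}, the first condition holds if and only if $F\to\pt$ is
covered by a hypercartesian morphism with target $S$. A supercartesian morphism
$\omega\oto S$ is automatically hypercartesian: its base change to
$A\times F\to A$ gives the adjunction obtained by applying $\Fun(A,-)$ to
\eqref{eq:adj}. Now apply Theorem~\ref{thm:main} to $F\to\pt$. The last assertion
follows because $i^*$ preserves limits.
\end{proof}

\begin{example}\label{ex:unstable}
Let $k$ be a field, let $\C$ consist of the connective $Hk$--modules, and let $p$
be the inclusion of a point in $\mathbb{C}P^\infty$. Then
$p^*p_!Z\simeq Z\oplus\Sigma Z$. This functor does not commute with the loop
functor of $\C$, as one sees at $Z=Hk$. So (iii) fails. On the other hand, $p$ is
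equivalent to a circle bundle, and in $\Mod^{Hk}$ it has the dualizing object
$\Sigma^{-1}Hk$ by \cite[Thm.~1.1(iv)]{Lah}. Every $Hk$--module is a sum of
shifts of $Hk$, so for connective $X$ and $Z$ we have natural bijections
\[
  [X,p_!Z]\cong[\Sigma^{-1}p^*X,Z]\cong[\tau_{\geq0}\Sigma^{-1}p^*X,Z].
\]
Thus (v) holds.
\end{example}

\subsection{Base change}

A pullback of a relatively small-fibred map need not be relatively small-fibred
(Remark~\ref{rk:loops}). It still inherits umkehr maps, and these remain
universal for a restricted class of coefficients.

\begin{prop}\label{prop:basechange}
Suppose $p$ has a dualizing object. Let $q\colon D\to A$ be the pullback of $p$
along $f\colon A\to B$, with projection $g\colon D\to E$. Suppose the restriction
of $Z\in\C_{/D}$ to each fibre of $q$ is pulled back from $E$; for example, it
may be constant. Then the base change $g^*\omega_p\oto S_A$ of $\theta_p$ induces
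a bijection
\[
  [q^*X\otimes g^*\omega_p,Z]\cong[X,q_!Z]
\]
for every $X\in\C_{/A}$.
\end{prop}

\begin{proof}
Take $X=p_*\hom_E(\omega,Z')$ in \eqref{eq:adj}. The image of the evaluation map
is a map $c_{Z'}\colon p_*\hom_E(\omega,Z')\to p_!Z'$. By the Yoneda lemma,
\eqref{eq:adj} is given by composition with $c_{Z'}$, so for $\omega=\omega_p$
the map $c_{Z'}$ is an equivalence for all $Z'\in\C_{/E}$. The construction uses
only $\beta$, evaluation, the counit of $p^*\dashv p_*$ and the projection
formula, so it commutes with base change. Hence the fibre over $a\in A$ of the
corresponding map $c_Z$ for $q$ agrees with the fibre over $f(a)$ of $c_{Z'}$,
where $Z'$ has the same restriction to the fibre as $Z$. So $c_Z$ is an
equivalence.
\end{proof}

\section{A homological criterion}\label{sec:homological}

The goal of this section is Theorem~\ref{thm:homological}. We begin with two
standard facts about perfect modules.

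\subsection{Perfect modules}

\begin{lemma}\label{lm:nakayama}
Let $A$ be a connective associative ring spectrum, let $I\subset\pi_0A$ be a
nilpotent two-sided ideal, and put $\bar A=\pi_0A/I$. A bounded below
$A$--module $M$ is perfect if and only if $\bar M=\bar A\otimes_AM$ is.
\end{lemma}

\begin{proof}
Only the reverse implication needs proof. Suppose $M$ is $n$--connective. Then
$\pi_n\bar M=\pi_nM/I\pi_nM$. Since $I$ is nilpotent, it follows in particular
that a bounded below module with zero reduction is zero. Represent $\bar M$ by a
complex of finitely generated projective modules in degrees $[n,m]$, and induct
on $m-n$.

If $m=n$, then $\bar M\simeq\Sigma^n\bar P$ with $\bar P$ finitely generated
projective. Lifting an idempotent matrix, we lift $\bar P$ to a retract $P$ of a
finite free $A$--module. By projectivity there is a map $\Sigma^nP\to M$ lifting
the equivalence. Its cofibre has zero reduction, so it is an equivalence.

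If $m>n$, choose a map $\Sigma^nA^t\to M$ which is surjective on $\pi_n$ modulo
$I$, and hence surjective on $\pi_n$. Its cofibre is $(n+1)$--connective, and the
reduction of the cofibre can be represented in degrees $[n+1,m]$. So the cofibre
is perfect by induction, and so is $M$.
\end{proof}

\begin{lemma}\label{lm:subgroup}
Let $Q$ be a subgroup of $\pi$. A complex $P$ of $kQ$--modules is perfect if and
only if $k\pi\otimes_{kQ}P$ is perfect over $k\pi$.
\end{lemma}

\begin{proof}
The forward implication is clear. Conversely, $kQ$ is a bimodule summand of
$k\pi$, so $\RHom_{kQ}(P,N)$ is naturally a retract of
\[
  \RHom_{kQ}(P,k\pi\otimes_{kQ}N)\simeq
  \RHom_{k\pi}(k\pi\otimes_{kQ}P,\,k\pi\otimes_{kQ}N).
\]
The right hand side preserves direct sums in $N$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:homological}}

Fix a fibre $i\colon F\to E$. By Theorem~\ref{thm:main}, it suffices to show that
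$i_!S_F$ is Costenoble--Waner dualizable if and only if $F$ satisfies the stated
condition.

Suppose first that $\C=\Mod^R$. Then $\Psi$ is the mapping module out of
$M=i_!S_F$, so by Proposition~\ref{prop:key} the object $M$ is Costenoble--Waner
dualizable if and only if it is compact. Now $M$ is the direct sum of nonzero
objects $M_e$, one for each component $F_e$ of $F$. Hence it is compact if and
only if there are finitely many components and each $M_e$ is compact. Local
systems on the component of $e$ in $E$ are modules over
$A=R\wedge(\Omega_eE)_+$, and $\pi_0A=k\pi$ for $\pi=\pi_1(E,e)$. The module
$M_e$ is connective, and
\[
  k\pi\otimes_AM_e\simeq C_*(F_e;k\pi)\simeq k\pi\otimes_{kQ_e}C_*(F_e;kQ_e).
\]
Lemmas~\ref{lm:nakayama} and~\ref{lm:subgroup} finish this case.

For $\C=\Sp^\ell$, let $\Sp^\wedge$ denote the $S/\ell$--local spectra. We have
symmetric monoidal left adjoints
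\[
  \Sp^\wedge\longrightarrow\Sp^\ell\longrightarrow\Mod^{H\F_\ell}.
\]
Necessity follows from Lemma~\ref{lm:transport} and the case $R=H\F_\ell$. For
sufficiency, the same lemma allows us to work in $\Sp^\wedge$. Form $M=i_!S_F$ in
$\Sp_{/E}$. Each $C_*(F_e;\F_\ell\pi)$ is perfect over $\F_\ell\pi$, hence over
$\Z\pi$. So $M/\ell$ is compact by Lemma~\ref{lm:nakayama}. For
$Z\in\Sp^\wedge_{/E}$ we have a natural equivalence
\[
  (\Psi Z)/\ell\simeq\Sigma\map(M/\ell,Z),
\]
where $\map$ denotes the mapping spectrum in $\Sp_{/E}$. The functor
$\map(M/\ell,-)$ preserves sums and inverts mod $\ell$ equivalences. Sums in
$\Sp^\wedge$ are completions of sums in $\Sp$, and equivalences in $\Sp^\wedge$
are detected mod $\ell$. Hence the exact functor $\Psi$ preserves sums, and
therefore all colimits. Now apply Proposition~\ref{prop:key}.\qed

\begin{cor}\label{cor:lgroup}
Let $\C=\Sp^\ell$, and suppose every $Q_e$ is a finite $\ell$--group. Then $p$
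has a dualizing object if and only if every fibre has finite total
$\F_\ell$--homology.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lm:nakayama} to $\F_\ell Q_e$ and its augmentation ideal, which
is nilpotent.
\end{proof}

\section{Comparison with small-fibred maps}\label{sec:comparison}

To pass from $Q_e$ to $\pi_1F_e$, we use that the elements of $K_e$ lie in the
Gottlieb group of $F_e$ \cite{Got}. Concretely, the action of $\Omega B$ on the
fibre turns an element of $\pi_2B$ into a homotopy from the identity of $F_e$ to
itself, whose track at $e$ is the corresponding element $c\in K_e$. Lifting this
homotopy to the universal cover, we see that $c$ is central and that it acts on
$C_*(F_e;k[\pi_1F_e])$ as the identity in the derived category of $k[\pi_1F_e]$.

\subsection{Proof of Theorem~\ref{thm:comparison}}\label{subsec:comparison}

\begin{lemma}\label{lm:koszul}
Let $K$ be a finitely generated central subgroup of a group $\Gamma$, and put
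$Q=\Gamma/K$. Let $M$ be a complex of $k\Gamma$--modules on which every element
of $K$ acts as the identity in the derived category. If $P=kQ\otimes_{k\Gamma}M$
is perfect over $kQ$, then $M$ is perfect.
\end{lemma}

\begin{proof}
Consider the complexes $L$ of $kK$--modules for which the functor
\[
  N\longmapsto\RHom_{k\Gamma}(M,L\otimes_{kK}N)
\]
preserves direct sums of complexes of $k\Gamma$--modules. They form a thick
subcategory. It contains every module $L$ with trivial $K$--action. Indeed, in
that case $L\otimes_{kK}N$ is the restriction of the complex of $kQ$--modules
$N'=L\otimes_k(k\otimes_{kK}N)$, and
$\RHom_{k\Gamma}(M,N')\simeq\RHom_{kQ}(P,N')$.

Let $c_1,\dots,c_n$ generate $K$, and let $J$ be the Koszul complex of the
elements $c_j-1$ over $kK$. It is bounded and $K$ acts trivially on its homology,
so it belongs to this thick subcategory. Writing $J^\vee$ for its $kK$--linear
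dual, we have
\[
  \RHom_{k\Gamma}(M,J\otimes_{kK}N)\simeq\RHom_{k\Gamma}(J^\vee\otimes_{kK}M,N).
\]
Hence $J^\vee\otimes_{kK}M$ is perfect. This complex is obtained from $M$ by
successively taking fibres of the maps $c_j-1$. Each of these maps vanishes on
$M$, and hence on any finite sum of shifts of $M$. By induction,
$J^\vee\otimes_{kK}M$ is a finite sum of shifts of $M$ with $M$ as a summand. So
$M$ is perfect.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
Write $\Gamma=\pi_1F_e$, $K=K_e$, $Q=Q_e$ and $M=C_*(F_e;k\Gamma)$. By
Theorem~\ref{thm:homological}, the fibres have finitely many components and
$P=C_*(F_e;kQ)$ is perfect. By the same theorem and Corollary~\ref{cor:agree},
$p$ is small-fibred if and only if $M$ is perfect for every $e$.

(i): This is Lemma~\ref{lm:koszul}.

(ii): If $M$ is perfect, then $H_0M=k$ is a finitely presented $k\Gamma$--module.
So the augmentation ideal is finitely generated, and hence so is $\Gamma$.
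Conversely, if $\Gamma$ is finitely generated and $Q$ is finitely presented, then
$K$ is finitely generated as a normal subgroup. Being central, it is finitely
generated, and (i) applies.

(iii): The complex $P$ is the chain complex of the cover of $F_e$ with
fundamental group $K$. Thus $H_0P=\Z$ and $H_1P=K$, both with trivial
$Q$--action. Represent $P$ by finitely generated projective modules in
nonnegative degrees, so that $P_1\to P_0\to\Z\to0$ is exact. Since $Q$ is of type
$\mathrm{FP}_2$, the kernel of $P_1\to P_0$ is finitely generated by Schanuel's
lemma \cite[\S VIII.4]{Bro}. Hence $K$ is finitely generated over $\Z Q$, and
therefore over $\Z$. Again (i) applies.
\end{proof}

\subsection{The remaining case for spectra}

The following proposition explains why the finiteness hypotheses in
Theorem~\ref{thm:comparison} may be hard to remove when $\C=\Sp$. We do not know
whether a group as in the statement exists.

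\begin{prop}\label{prop:centre}
Suppose there is a group $\Gamma$ of type FP whose centre $K$ is not finitely
generated. Then there is a map which has a dualizing object with respect to $\Sp$
but is not small-fibred.
\end{prop}

\begin{proof}
Put $Q=\Gamma/K$, and let $BQ\to B^2K$ classify the central extension; its fibre
is $B\Gamma$. Let $Y=S^3\cup_2e^4$, and extend this map to
$p\colon BQ\vee Y\to B^2K$ by the constant map on $Y$. The fibre of $p$ is
\[
  F=B\Gamma\cup_{BK}(BK\times Y).
\]
It has fundamental group $\Gamma$, and \eqref{eq:ext} is the given extension. For
$L=\Z\Gamma$ and $L=\Z Q$ we have a cofibre sequence
\[
  C_*(B\Gamma;L)\longrightarrow C_*(F;L)\longrightarrow\Sigma^3C_*(BK;L)/2,
\]
whose first term is perfect over $L$ because $\Gamma$ is of type FP.

For $L=\Z Q$, the third term is $\Sigma^3\Z Q\otimes C_*(BK;\F_2)$. As $\Gamma$
has finite cohomological dimension, $K$ is torsion-free of finite rank. So
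$H_*(K;\F_2)$ is the exterior algebra on $K/2K$ \cite[\S V.6]{Bro}, which is
finite. Thus the third term is perfect, and $p$ has a dualizing object by
Theorem~\ref{thm:homological}.

For $L=\Z\Gamma$, the third term is $\Sigma^3\F_2Q$. If it were perfect, the
kernel of $\F_2\Gamma\to\F_2Q$ would be finitely generated. It would then equal
the kernel of $\F_2\Gamma\to\F_2[\Gamma/K']$ for a finitely generated subgroup
$K'\subset K$, forcing $K'=K$. So $C_*(F;\Z\Gamma)$ is not perfect, and $p$ is
not small-fibred.
\end{proof}

\section{Applications}\label{sec:applications}

We finish by proving Theorems~\ref{thm:lcompact} and~\ref{thm:nothyper}.

\subsection{Umkehr maps for \texorpdfstring{$\ell$}{l}--compact groups}
\label{subsec:lcompact}

In this subsection $\C=\Sp^\ell$, and homology has coefficients in $\F_\ell$. We
first record the answer for arbitrary loop spaces.

\begin{cor}\label{cor:loopspaces}
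Let $B$ be a pointed connected space and $G=\Omega B$. The map $\pt\to B$ has a
dualizing object if and only if $H_*(G)$ is finite. The space $G$ is
Costenoble--Waner dualizable if and only if $H_*(G)$ is finite and $\pi_1G$ is
finitely generated.
\end{cor}

\begin{proof}
The groups $Q_e$ are trivial, so Corollary~\ref{cor:lgroup} and
Theorem~\ref{thm:comparison}(ii) apply.
\end{proof}

Recall that an $\ell$--compact group is a pointed connected $\ell$--complete
space $BG$ for which $G=\Omega BG$ has finite homology, and that $\dim G$ is the
top degree of that homology. The group $\pi_1BG$ is a finite $\ell$--group, and
$\pi_2BG$ is a finitely generated $\Z_\ell$--module \cite{DW}.

\begin{proof}[Proof of Theorem~\ref{thm:lcompact}]
The groups $Q_e\subset\pi_1BH$ are finite $\ell$--groups, so the first assertion
of (i) is Corollary~\ref{cor:lgroup}. The group $K_e$ is the cokernel of
$\pi_2BH\to\pi_2BG$. It is therefore a finitely generated $\Z_\ell$--module, and
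is either finite or uncountable. By \eqref{eq:ext}, $\pi_1(G/H)$ is finitely
generated if and only if it is finite. So (ii) follows from
Theorem~\ref{thm:comparison}(ii).

It remains to identify the fibres of $\omega_p$. Let $\omega_G\in\Sp^\ell$ be the
dualizing object of the base point $u\colon\pt\to BG$, and put $d=\dim G$.
Theorem~\ref{thm:main} gives $u_*S\simeq u_!\omega_G$. Restricting to the base
point, we get
\[
  \hom(r^G_!S_G,S)\simeq r^G_!S_G\otimes\omega_G .
\]
The object $r^G_!S_G$ is dualizable \cite[Cor.~4.33]{Lah}, so on homology this
becomes
\[
  H^{-*}(G)\cong H_*(G)\otimes H_*(\omega_G).
\]
Comparing total dimensions and lowest degrees, we find that $H_*(\omega_G)$ is
one-dimensional and lies in degree $-d$. As in the last step of the proof of
\cite[Thm.~5.2]{Lah}, this forces $\omega_G$ to be the $\ell$--complete
$(-d)$--sphere: a generator of $H^{-d}(\omega_G)$ lifts to $\Z_\ell$ coefficients
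and then up the Postnikov tower of that sphere, since all obstruction groups
vanish, and the resulting map is a homology isomorphism.

The same applies to $v\colon\pt\to BH$. Since $u\simeq pv$ and left adjoints
compose, we have $\omega_G\simeq\omega_H\otimes v^*\omega_p$. So $v^*\omega_p$ is
a sphere of dimension $\dim H-\dim G$. Invertibility of a local system is
detected on fibres, so $\omega_p$ is invertible.
\end{proof}

\begin{rem}\label{rk:loops}
Let $G$ be connected. The diagonal $BG\to BG\times BG$ has fibre $G$, so it has a
dualizing object. Its pullback along itself is the evaluation map $LBG\to BG$ of
the free loop space. This map has a section, so its groups $K_e$ vanish. By
Theorems~\ref{thm:comparison}(i) and~\ref{thm:lcompact}(ii), it has a dualizing
object if and only if $G$ is semisimple. Thus semisimplicity is necessary for the
unrestricted universal property on $LBG\to BG$. For arbitrary $G$,
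Proposition~\ref{prop:basechange} provides umkehr maps for all pullbacks of the
diagonal, and these are universal for coefficients which are constant along the
fibres.
\end{rem}

\subsection{Supercartesian morphisms which are not hypercartesian}
\label{subsec:nothyper}

\begin{proof}[Proof of Theorem~\ref{thm:nothyper}]
For $\Sp^\ell$, take any $\ell$--compact group with $\pi_1G$ infinite, such as
$BG=K(\Z_\ell,2)$. By Theorem~\ref{thm:lcompact}, the map $p\colon\pt\to BG$ is
covered by a supercartesian morphism $\omega_p\oto S_{BG}$ but is not
small-fibred. By \cite[Thm.~4.50]{Lah}, this morphism is not hypercartesian.

For $\Sp$, let $p\colon\pt\to B=K(\Q,2)$, put $G=K(\Q,1)$, and let $V=S/\ell$ be
the Moore spectrum. Let $\theta\colon V\oto p_!V$ be given by the identity map of
$p_!V$. Its twist by $W\in\Sp_{/B}$ is isomorphic to the morphism $V'\oto p_!V'$
given by the identity, where $V'=p^*W\wedge V$. This morphism is cartesian
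provided that
\[
  [V',Z]\longrightarrow[p_!V',p_!Z]\cong[V',G_+\wedge Z]
\]
is bijective for all spectra $Z$. The cofibre of $Z\to G_+\wedge Z$ is
$\Sigma H\Q\wedge Z$, and all maps from shifts of $V'$ to a rational spectrum
vanish. So $\theta$ is supercartesian.

The base change of $\theta$ along $p$ covers $r\colon G\to\pt$. It has source
$r^*V$ and target $G_+\wedge V\simeq V$. If it were cartesian, we would have
$[V,r_*Z]\cong[V,r_!Z]$ for all $Z\in\Sp_{/G}$. Let $Z$ be the
Eilenberg--Mac~Lane system of the regular representation $\F_\ell[\Q]$. Then
$r_!Z\simeq H\F_\ell$, so $[V,r_!Z]\cong\F_\ell$. On the other hand,
\[
  \pi_jr_*Z\cong H^{-j}(\Q;\F_\ell[\Q])=0\qquad\text{for }j\geq0,
\]
because the regular representation of an infinite group has no nonzero
invariants. Hence $[V,r_*Z]=0$, and $\theta$ is not hypercartesian.
\end{proof}

\end{document}
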